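# Specific heats of quantum double-well systems: a formula for all temperatures and a re-entrant Schottky anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the specific heat $C(T)$ of a particle in a smooth one-dimensional potential with $M$ deep wells. We prove that a closed formula, whose only spectral input is the lowest $M$ eigenvalues, gives $C$ and its logarithmic derivatives with error $O(h)$ uniformly in $0<T<\infty$. Here $h$ is the dimensionless Planck constant, and this order is optimal. We then show that an asymmetry of a double well removes the Schottky anomaly only inside a window. With $\rho$ the bias in units of the vibrational quantum, the anomaly is absent exactly for $\rho_-\le\rho\le\rho_+$. The lower threshold tends to a universal constant between $0.27$ and $0.28$. The upper threshold exceeds $1/\sqrt3$ by an explicit multiple of $h^{2/5}$. For a deep, slightly tilted quartic double well we count all extrema of $C(T)$.

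## I. Introduction

A double-well (DW) system has three energy scales: the splitting of its lowest doublet, the vibrational quantum and the barrier height. Its specific heat is sensitive to all three.

Hasegawa [1] computed $C(T)$ for three DW models by a *combined method*, which joins 20 to 30 numerical eigenvalues to a fitted power-law tail. He found a Schottky anomaly caused by tunneling and concluded that an asymmetry removes it. The method has no error estimate, and the conclusion rests on a few parameter values.

Other approximations to the partition function include variational path integrals [2,3] and semiclassical saddle-point formulas [4,5]. The trans-series of the symmetric quartic DW has recently been developed to high instanton order [6]. Rigorous results are available for the low eigenvalues [7,8] and for the classical limit at bounded inverse temperature [9]. Closest to our formula is the empirical rule of Pitzer and Gwinn [10], tested numerically in Ref. [11]. It multiplies the classical partition function by the quantum-to-classical ratio of the harmonic approximation. We know of no earlier error bound for a DW specific heat that is uniform in temperature, and of no determination of the biases for which the anomaly exists.

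The purpose of this paper is to supply both. Theorem 1 gives the uniform formula. Theorem 2 shows that the anomaly disappears at one bias and returns at a larger one. Theorem 3 gives the number of maxima on the whole temperature axis for the quartic model.

The paper is organized as follows. Section II derives the formula, and Sec. III applies it to DW potentials. Section IV compares the results with Ref. [1] and comments on triple wells. Section V concludes. Two technical estimates are proved in the Appendix.

## II. The combined method with $M$ exact levels

We set the mass and $k_B$ equal to one and consider
$$H=-\frac{h^2}{2}\frac{d^2}{dx^2}+U(x),\qquad Z={\rm Tr}\,e^{-\beta H}=\sum_{k\ge0}e^{-\beta\epsilon_k},$$
where $\epsilon_0<\epsilon_1<\cdots$. We write
$$y=h\beta,\qquad D=\beta\,\partial_\beta=-T\partial_T,\qquad C=(D^2-D)\ln Z .$$
The notation $f=\mathcal O(g)$ means $|D^kf|\le K_k\,g$ **for every** $k\ge0$. The symbol $O$ has its usual meaning.

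The potential is smooth, has $\min U=0$, and satisfies the following conditions.

* **(H1)** $U''\ge-K$; $|U^{(k)}|\le K_k(1+U)$ for $k\ge1$; and $c|x|^p-K\le U\le K(1+|x|^p)$ for some $p>0$.
* **(H2)** There are critical points $x_1,\dots,x_M\in[-K,K]$ at mutual distances at least $3r$. On $I_j=[x_j-r,x_j+r]$ we have $U''\ge c$, and outside $\bigcup_jI_j$ we have $U\ge c$.

Throughout, $h$ is sufficiently small. All constants in this section depend only on those in (H1) and (H2), so the estimates are uniform in the asymmetry.

Put $U_j=U(x_j)$ and $\omega_j^2=U''(x_j)$. Let $\mu_0\le\mu_1\le\cdots$ be the ordered list of the harmonic levels $U_j+h\omega_j(n+\frac12)$. Define
$$Z_{\rm cl}=\frac1{\sqrt{2\pi h^2\beta}}\int e^{-\beta U}dx,\qquad Z_{\rm har}=\sum_j\frac{e^{-\beta U_j}}{2\sinh(\omega_jy/2)},\qquad Z^{\rm cl}_{\rm har}=\sum_j\frac{e^{-\beta U_j}}{\omega_jy}.$$

### A. Classical statistical calculation

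Let $\langle\cdot\rangle$ be the average with weight $e^{-\beta U(x)}$. Let $p_j\propto e^{-\beta U_j}/\omega_j$ with $\sum_jp_j=1$, and set
$$\kappa_j=\frac{5U'''(x_j)^2}{24\omega_j^6}-\frac{U''''(x_j)}{8\omega_j^4}. \tag{1}$$

**Lemma 1.** For all $T$, $\langle(\beta U)^k\rangle\le K_k$. For $T\le1$,
$$\ln(Z_{\rm cl}/Z^{\rm cl}_{\rm har})=T\sum_jp_j\kappa_j+\mathcal O(T^2),\qquad \langle f\rangle=\sum_jp_jf(x_j,\beta)+\mathcal O(T). \tag{2}$$
The second formula holds whenever every $\partial_x^lD^kf$ is bounded by a constant times a power of $1+U$.

*Proof.* The integral $\int e^{-\beta U}dx$ is comparable to $T^{1/2}$ for $T\le1$ and to $T^{1/p}$ for $T\ge1$. Since $(\beta U)^ke^{-\beta U}\le K_ke^{-\beta U/2}$, the moment bound follows.

Equation (2) is Laplace's expansion. On $I_j$ substitute $U-U_j=z^2/2$ and Taylor-expand in $z$; the odd terms drop out. The rest of the line contributes $\mathcal O(e^{-c\beta})$. Applying $D$ to the weight only inserts polynomials in $\beta U_j$ and $\beta z^2$, which do not change the orders of the remainders. ∎

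### B. Quantum statistical calculation

For small $y$ we use the centroid path integral of Ref. [2].

**Lemma 2.** There is $y_0\in(0,1]$ such that, for $y\le y_0$,
$$\ln(Z/Z_{\rm cl})=\ln(Z_{\rm har}/Z^{\rm cl}_{\rm har})+\mathcal O(h^2\beta).$$

*Proof.* Let $B(s)$, $0\le s\le1$, be a Brownian bridge minus its time average. Put $\sigma=h\sqrt\beta$ and $w=y^2$. The Feynman–Kac formula [12] reads
$$Z=\frac1{\sqrt{2\pi h^2\beta}}\int dx\;\mathbb E\exp\Big[-\beta\int_0^1U(x+\sigma B(s))\,ds\Big].$$
Since $\int B=0$, Taylor's formula gives $Z/Z_{\rm cl}=\langle Q\rangle$, where
$$Q=\mathbb E\,e^{-wV},\qquad V=\int_0^1\!ds\,B(s)^2\int_0^1\!dt\,(1-t)\,U''(x+t\sigma B(s)).$$

By (H1), $1+U(x+z)\le(1+U(x))e^{K|z|}$. Hence, for $|\sigma|\le1$, each derivative of $V$ in $(x,\sigma)$ is bounded by $K(1+U(x))e^{K\|B\|_\infty}$. Also $V\ge-K\|B\|_\infty^2$. The norm $\|B\|_\infty$ has Gaussian tails. For small $y_0$, therefore, every derivative of $Q$ in $(x,w,\sigma)$ is bounded by a constant times a power of $1+U(x)$.

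The function $Q$ is even in $\sigma$ and equals 1 at $w=0$. At $\sigma=0$ it is the Gaussian integral $G(wU''(x))$, with $G(t)=(\sqrt t/2)/\sinh(\sqrt t/2)$. Consequently
$$Q=G(wU'')+w\sigma^2Q_1,\qquad G(wU'')=1+wQ_2,$$
where $Q_1$ and $Q_2$ obey the same derivative bounds as $Q$. Note that $Dw=2w$ and $D\sigma=\sigma/2$.

For $T\le1$, Lemma 1 gives
$$\langle Q\rangle=\sum_jp_jG(w\omega_j^2)+\mathcal O(wT+w\sigma^2).$$
The sum equals $Z_{\rm har}/Z_{\rm har}^{\rm cl}$ and is bounded below. The error is $\mathcal O(h^2\beta)$.

For $T\ge1$ we have $w(1+U)\le h^2\beta(1+\beta U)$. Thus $|D^k(Q-1)|\le K_kh^2\beta(1+\beta U)^{k+1}$, and $\langle Q\rangle=1+\mathcal O(h^2\beta)$. In this range also $Z_{\rm har}/Z^{\rm cl}_{\rm har}=1+\mathcal O(h^2\beta^2)$. ∎

Taking $y=y_0/4$ yields the useful bound
$$\sum_ke^{-y_0\epsilon_k/4h}\le K. \tag{3}$$

For larger $y$ we use the spectrum. The following form of the harmonic approximation is proved in Appendix 1.

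**Lemma 3.** Let $N=\lceil(\ln h)^2\rceil$. Then $|\epsilon_k-\mu_k|\le Kh^2(k+1)^3$ for $k\le N$.

For a nondecreasing sequence $a=(a_k)$, split $\ln\sum_ke^{-\beta a_k}=L_a+\Lambda_a$, where
$$L_a=\ln\sum_{k<M}e^{-\beta a_k},\qquad\Lambda_a=\ln(1+\Theta_a),\qquad\Theta_a=e^{-L_a}\sum_{k\ge M}e^{-\beta a_k}.$$

**Lemma 4.** For all $T$, $L_\epsilon-L_\mu=\mathcal O(h^2\beta)$. For $y\ge y_0$, $\Lambda_\epsilon-\Lambda_\mu=\mathcal O(he^{-cy})$.

*Proof.* Each $D^lL_a$ equals $-\beta a_0$ plus a function of the numbers $\beta(a_k-a_0)\ge0$, $k<M$. This function has bounded gradient. Lemma 3 then gives the first claim.

Counting harmonic levels gives $\mu_k-\mu_0\ge h\lfloor k/M\rfloor\min_j\omega_j$. By Lemma 3, every convex combination $a$ of $\epsilon$ and $\mu$ satisfies
$$a_k-a_0\ge chk\qquad(M\le k\le N).$$
By Eq. (3) and its harmonic analogue, the levels with $k>N$ contribute $\mathcal O(e^{-cNy})=\mathcal O(he^{-cy})$ to $\Theta_\epsilon$ and $\Theta_\mu$. We discard them and interpolate linearly between $\mu$ and $\epsilon$.

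Along the interpolation, $\beta(a_k-a_0)$ changes at the rate $O(hy(k+1)^3)$. Every term in the corresponding derivative of $D^l\Lambda_a$ contains one such rate and at least one Boltzmann factor with $k\ge M$. The derivative is therefore bounded by $Khy\sum_{k\ge M}(k+1)^3e^{-cky}\le Khe^{-c'y}$. ∎

### C. The combined formula

We define
$$Z_*=Z_{\rm cl}\;\frac{Z_{\rm har}}{Z_{\rm har}^{\rm cl}}\;\frac{\sum_{k<M}e^{-\beta\epsilon_k}}{\sum_{k<M}e^{-\beta\mu_k}},\qquad C_*=(D^2-D)\ln Z_*. \tag{4}$$
The first two factors are the multi-well form of the Pitzer–Gwinn rule. The last factor restores tunneling. For a DW it requires only $\epsilon_0$ and $\epsilon_1$.

**Theorem 1.** Under (H1) and (H2), for every $k\ge0$ and all $T>0$,
$$|D^k\ln(Z/Z_*)|+|D^k(C-C_*)|\le K_k\,\frac{h^2}{h+T}.$$
In particular $\sup_T|C-C_*|=O(h)$. For a symmetric DW with $\kappa_j\neq0$, this order is attained.

*Proof.* For $y\le y_0$, combine Lemma 2 with the first part of Lemma 4. For $y\ge y_0$ we have $T=O(h)$, and
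$$\ln(Z/Z_*)=\Lambda_\epsilon-\Lambda_\mu-\ln(Z_{\rm cl}/Z_{\rm har}^{\rm cl})=\mathcal O(he^{-cy})+\mathcal O(T).$$
This proves the bound. In the symmetric case the same identity and Eq. (2) give $C-C_*=-2\kappa_jh/y+O(he^{-cy}+h^2)$. At a fixed large $y$, this is of exact order $h$. ∎

## III. Applications to model potentials

### A. A two-level system and an oscillator

The Einstein and Schottky functions are
$$C_E(y)=\frac{(y/2)^2}{\sinh^2(y/2)},\qquad C_S(X)=\frac{(X/2)^2}{\cosh^2(X/2)}.$$
A DW of unit frequency and bias $\rho h$ will be compared with $F_\rho(y)=C_E(y)+C_S(\rho y)$. Let $v_*\simeq1.1997$ solve $v\tanh v=1$.

**Lemma 5.** There is a constant $\rho_c\in(0.27,0.28)$ such that, on $y>0$, the function $DF_\rho$ has

* two simple zeros if $0<\rho<\rho_c$;
* one zero $y_c$ if $\rho=\rho_c$, at which $D^2F_\rho=0$, $D^3F_\rho<0$ and $\partial_\rho DF_\rho<0$;
* no zero if $\rho_c<\rho\le1/\sqrt3$;
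* one simple zero if $\rho>1/\sqrt3$.

*Proof.* Put $u=y/2$ and $v=\rho u$. Then $DF_\rho=2v^2b(v)-\frac23u^2a(u)$, where
$$a(u)=\frac{3(u\coth u-1)}{\sinh^2u},\qquad b(v)=\frac{\cosh v-v\sinh v}{\cosh^3v}.$$
Thus $DF_\rho<0$ for $v\ge v_*$. For $v<v_*$ it has the sign of $-R$, where
$$R=\ln a(u)-\ln b(\rho u)-\ln(3\rho^2).$$

We first show that $R$ is strictly convex in $z=u^2$. The representation
$$a=6\sum_{k\ge1}\frac1{z+k^2\pi^2}\;\prod_{k\ge1}\Big(1+\frac z{k^2\pi^2}\Big)^{-2} \tag{5}$$
shows that $a$ is log-convex in $z$.

The numerator of $b$ is an entire function of $\zeta=v^2$ of order $1/2$. Its zeros are real, being minus the eigenvalues of the self-adjoint problem $-f''=\lambda f$, $f'(0)=0$, $f'(1)=f(1)$. They are $v_*^2$ and $-m_k^2$, $k\ge1$. Here $\tan m_k=-1/m_k$ and $\nu_k<m_k<k\pi$, with $\nu_k=(k-\frac12)\pi$. Hadamard's factorization gives
$$\frac{d^2\ln b}{d\zeta^2}=-\frac1{(v_*^2-\zeta)^2}+\sum_{k\ge1}\Big[\frac3{(\zeta+\nu_k^2)^2}-\frac1{(\zeta+m_k^2)^2}\Big].$$
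The first term and each bracket decrease strictly on $[0,v_*^2)$. The total vanishes at $\zeta=0$, because $\ln b=-2\zeta+O(\zeta^3)$. Hence $R_{zz}>0$ for $z>0$.

Next,
$$R(0)=-\ln(3\rho^2),\qquad R_z(0)=2\rho^2-\tfrac25,\qquad R\to+\infty\ \text{ as } v\to v_*.$$
Convexity now settles all $\rho\ge1/\sqrt5$.

For $\rho<1/\sqrt5$ and $z\le4$, the tangent at $z=0$ gives
$$R\ge8\rho^2-\tfrac85-\ln(3\rho^2)\ge\ln\tfrac83-\tfrac35>0.$$
So every zero has $u>2$. At a double zero, Eq. (5) yields
$$\rho\,\partial_\rho R=-2-ua'/a\ge-2+2(u\coth u-1)>0.$$
Thus $\min_zR$ can cross zero only upward as $\rho$ increases. It is negative for small $\rho$, as one sees by fixing $v$, and positive at $\rho=1/\sqrt5$. This defines a unique $\rho_c$ with the stated properties.

The numerical bounds follow from direct substitution. For $\rho=0.27$, $R<-0.09$ at $u=3.5$. For $\rho=0.28$, $R_z<0$ at $u=3.4$, while $R>0.029$ and $0<R_z<0.011$ at $u=3.5$. Convexity then gives $\min R>0.02$. ∎

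### B. A general tilted DW potential

Let $U_0$ be even, with two wells at $\pm x_0$. We choose units so that their frequency is 1, and assume that their coefficient (1) is $\kappa>0$. Consider
$$U=U_0+dW-\min(U_0+dW),\qquad d\ge0,$$
where $W$ is smooth and $W(x_0)>W(-x_0)$. We assume that (H1), (H2) and $|W|\le K(1+U)$ hold uniformly for small $d$.

The height difference $\Delta$ of the two minima is a smooth increasing function of $d$, comparable to $d$. The lower and upper wells have frequencies $\omega_\mp=1+O(d)$. We put $\rho=\Delta/h$.

**Theorem 2.** For every sufficiently small $T_0>0$ there are $d_0,h_0>0$ with the following property. For $h\le h_0$ there exist thresholds
$$\rho_-=\rho_c+O(h),\qquad\rho_+=\frac1{\sqrt3}\Big[1+\frac{(270\,\kappa h)^{2/5}}{18}\Big]+O(h^{4/5}) \tag{6}$$
such that, for all $0\le d\le d_0$:

1. If $\rho<\rho_-$ or $\rho>\rho_+$, then $C$ has exactly two critical points in $0<T\le T_0$. They are a nondegenerate maximum and, at a higher temperature, a nondegenerate minimum.
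2. If $\rho_-\le\rho\le\rho_+$, then $C$ is strictly increasing on $0<T\le T_0$.

*Proof.* We count the zeros of $DC$. The auxiliary constants are chosen in the order $Y_1,\rho_0,Y,\rho_1,y_1,T_0,d_0,h_0$.

#### 1. Preliminaries

Let $y\le Y$ and $T\le T_0$. Theorem 1 and Lemmas 1 and 4 give
$$\ln Z=\ln Z_{\rm har}+\kappa T+\mathcal O(dT+T^2+Ty^2), \tag{7}$$
where we used $h^2\beta=Ty^2$. Moreover,
$$\ln Z_{\rm har}=-\ln[2\sinh(\omega_-y/2)]+\ln(1+e^{\psi-\rho y}),\qquad\psi=\ln\frac{\sinh(\omega_-y/2)}{\sinh(\omega_+y/2)}.$$
Here $\psi=\psi_0+\mathcal O(dy^2)$, with the constant $\psi_0=\ln(\omega_-/\omega_+)=O(d)$. Therefore, uniformly in $\rho$,
$$C=C_E(y)+S(\rho y)+2\kappa T+\mathcal O\big((d+T)(T+y^2)\big),\qquad S(X)=\frac{(X/2)^2}{\cosh^2[(X-\psi_0)/2]}. \tag{8}$$
For $\rho\le\rho_1$ we have $d=O(h)=O(Ty)$, and this becomes
$$C=F_\rho(y)+2\kappa T+\mathcal O\big(T(T+y^2)\big). \tag{9}$$

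We also need a counting rule. Since $DS=S\,[2-X\tanh((X-\psi_0)/2)]$, there are fixed $X_1<X_2<X_3$ and $c_1>0$ such that, for small $\psi_0$:

* $DS\le X^2$ and $D^2S\ge X^2/2$ on $(0,X_1]$;
* $DS\ge c_1$ on $[X_1,X_2]$;
* $D^2S\le-c_1$ on $[X_2,X_3]$;
* $DS<0$ for $X\ge X_3$.

**Counting rule.** Let $DC=DS(X)-P$, with $X\propto\beta$, on an interval that starts below $X_1$ and extends beyond $X_3$. Suppose that:

* $P>0$ throughout, and $DC<0$ at the left end;
* $P<c_1$ and $|DP|<c_1$ for $X\le X_3$;
* $DP<X^2/2$ for $X\le X_1$.

Then $DC$ has exactly two zeros, both simple. Indeed, on the four ranges listed above it is successively increasing, positive, decreasing and negative.

#### 2. The symmetric and nearly symmetric case

Let $\rho\le\rho_0$, and put $\gamma_k=(\epsilon_k-\epsilon_0)/h$. By Lemma 3,
$$\gamma_1=\rho+O(h),\qquad\gamma_2,\gamma_3=1+O(\rho+h),\qquad\gamma_4\ge3/2.$$
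Also $\gamma_1>0$, since eigenvalues in one dimension are simple. We have exactly
$$C=C_S(\gamma_1y)+y^2\partial_y^2\Lambda_\epsilon,\qquad\Theta_\epsilon=\frac{\sum_{k\ge2}e^{-\gamma_ky}}{1+e^{-\gamma_1y}}.$$

Take $Y_1$ large and $\rho_0,h$ small. By Eq. (3), for $y\ge Y_1$ and $1\le l\le4$ the ratio $(-1)^l\partial_y^l\Lambda_\epsilon/\Theta_\epsilon$ is as close to 1 as we wish. Put $P=-D(y^2\partial_y^2\Lambda_\epsilon)$. Then $P$ is comparable to $y^3\Theta_\epsilon$, and $-DP$ is comparable to $y^4\Theta_\epsilon$. Both are positive and smaller than $c_1$.

After decreasing $\rho_0$, we have $DF_\rho\le-cy^2$ on $(0,Y_1]$. By Eq. (9), $DC<0$ there. The counting rule, with $\psi_0=0$ and $X=\gamma_1y$, gives exactly two simple zeros in $y>Y_1$. This includes the symmetric well, however small its tunneling gap.

#### 3. Very low temperatures for $\rho\ge\rho_0$

Now Lemma 3 gives $\gamma_1\ge c>0$. Put $\theta=\sum_{k\ge1}e^{-\gamma_ky}$ and $\ell=\ln(1+\theta)$. Then $DC=2y^2\ell''+y^3\ell'''$, with primes denoting $\partial_y$.

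By Eq. (3), $\theta$ and $\theta'$ tend to zero uniformly as $y\to\infty$. Since $\theta'<0$ and $\theta'''\le-\gamma_1\theta''$, for large $y$ we have
$$\ell''\le\theta'',\qquad\ell'''\le-\tfrac12\gamma_1\theta''+3|\theta'|\theta''.$$
Hence $DC<0$ for $y\ge Y$, if $Y$ is large. We also take $Y>2v_*/\rho_0$. It remains to treat $y\le Y$.

#### 4. The strongly asymmetric case

Let $\rho\ge\rho_1$ and $X=\rho y$. By Eq. (8), $DC=DS-P$ with
$$P=-DC_E+2\kappa T+\mathcal O\big((d+T)(T+y^2)\big).$$
On $(0,Y]$ we have $-DC_E\ge cy^2$. For small $T_0$ and $d_0$, therefore,
$$P\ge c(y^2+T),\qquad P+|DP|\le K(y^2+T),\qquad DP\le Ky^2.$$
Since $y\le X/\rho_1$, the bounds in the counting rule hold for large $\rho_1$ and small $T_0$.

At $T=T_0$ we have $X=O(d_0/T_0)$. For small $d_0$ this gives $X<X_1$ and $DS\le X^2<P$. Again there are exactly two simple zeros.

#### 5. Intermediate asymmetry

Let $\rho_0\le\rho\le\rho_1$. Put $\Psi=DC/y^2$ and $J_\rho=DF_\rho/y^2$. Equation (9) gives
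$$\Psi=J_\rho(y)-\frac{2\kappa h}{y^3}\big[1+\mathcal O(T+y^2)\big],\qquad J_\rho=\frac{3\rho^2-1}6+\Big(\frac1{60}-\frac{\rho^4}4\Big)y^2+\mathcal O(y^4). \tag{10}$$
For any fixed $y_1>0$, we have $\Psi=J_\rho+\mathcal O(h)$ on $[y_1,Y]$. Appendix 2 proves, for $h^{1/4}\le y\le Y$, that
$$\partial_\rho\Psi=\partial_\rho J_\rho+O(h^{9/20}y^{-2}). \tag{11}$$

*The range $\rho\le0.55$.* Here $3\rho^2<1$, so $\Psi<0$ for $y\le y_1$ if $y_1$ is small. Away from $\rho_c$, the zero count of Lemma 5 persists on $[y_1,Y]$.

Near $\rho_c$, the function $\Psi$ is negative outside a fixed neighborhood of $y_c$. Inside it, $\Psi$ is strictly concave in $\ln y$ and, by Eq. (11), strictly decreasing in $\rho$. Its maximum is $\max J_\rho+O(h)$. The two zeros therefore merge and disappear at a unique $\rho_-=\rho_c+O(h)$.

*The range $\rho\ge0.55$.* Here $\rho^4/4>1/60$, so Eq. (10) gives $D^2\Psi<0$ for $y\le y_1$. By Lemma 5 and compactness, every zero of $\Psi$ in $[y_1,Y]$ has $D\Psi<0$. Also $\Psi<0$ at $T=T_0$ and at $y=Y$. Hence $\Psi$ has two simple zeros, one double zero, or none, according as its maximum is positive, zero or negative.

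For $\rho\le1/\sqrt3$ the maximum is negative. If $\rho-1/\sqrt3$ exceeds a fixed positive number, the maximum is positive for small $h$.

For small $\eta=\rho-1/\sqrt3\ge0$, Eq. (10) places the maximum at $y\asymp h^{1/5}$. The function $y^2/90+2\kappa h/y^3$ has minimum value $y^2/54$, attained at $y^5=270\kappa h$. Thus
$$\max\Psi=\frac{3\rho^2-1}6-\frac{(270\kappa h)^{2/5}}{54}\big[1+O(\eta+h^{2/5})\big].$$
For $y\asymp h^{1/5}$, Eq. (11) gives $\partial_\rho\Psi=\rho+O(h^{1/20})>0$. So the maximum changes sign exactly once, at the value $\rho_+$ in Eq. (6).

In every case $DC<0$ at $T_0$ and near $T=0$. This fixes the types of the critical points and completes the proof. ∎

### C. The quartic DW potential (model A)

Model A of Ref. [1], after rescaling $x$ and the asymmetry $d$, is
$$U_0=\tfrac18(x^2-1)^2,\qquad W=x-\tfrac13x^3,\qquad h=\frac{\hbar}{m\omega_0x_0^2},\qquad\rho=\frac{\Delta U}{\hbar\omega_0}.$$
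It satisfies our hypotheses with $\kappa=3/2$. Negative $d$ is equivalent to positive $d$ by reflection.

**Theorem 3.** For sufficiently small $h$ and $d$, the specific heat of model A has on $0<T<\infty$

* exactly two local maxima and two local minima if $\rho<\rho_-$ or $\rho>\rho_+$;
* exactly one local maximum and one local minimum if $\rho_-\le\rho\le\rho_+$.

Here $\rho_-=\rho_c+O(h)$ and $\rho_+=3^{-1/2}[1+(405h)^{2/5}/18]+O(h^{4/5})$.

*Proof.* We first treat the classical specific heat $C_{\rm cl}$ at $d=0$. With $t=\beta/16$, the configuration integral is a constant times $e^{-t}\mathcal I(t)$, where $\mathcal I=I_{-1/4}+I_{1/4}$ is a sum of modified Bessel functions [1]. Put $g=D\ln\mathcal I$ and $q=Dg$. Bessel's equation gives
$$q=t^2+\tfrac1{16}-g^2,\qquad Dq=2t^2-2gq,$$
$$C_{\rm cl}=\tfrac12+q-g,\qquad DC_{\rm cl}=2t^2-(2g+1)q .$$

For small $t$, $\mathcal I\propto t^{-1/4}(1+c\sqrt t+\cdots)$ with $c>0$. So initially $q>0$ and $DC_{\rm cl}<0$. Since $Dq>0$ at any zero of $q$, the function $q$ stays positive. Thus $g$ increases from $-1/4$ to $\infty$.

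At a zero of $DC_{\rm cl}$ we have $(2g-1)q=2g^2-\frac18$, and therefore
$$D^2C_{\rm cl}=q(2g+1-2q)=-\frac{3q}{4(2g-1)}.$$
Every critical point with $g<1/2$ is thus a nondegenerate minimum, and every one with $g>1/2$ is a nondegenerate maximum. There is at most one of each kind. At $g=1/2$ we find $DC_{\rm cl}=3/8>0$. As $T\to0$, $DC_{\rm cl}=-3T+O(T^2)<0$. Hence there is exactly one of each kind.

Choose $T_0$ below both points. By Lemma 2, $C=C_{\rm cl}+\mathcal O(h^2\beta)$ for $T\ge T_0$. The count therefore persists on any compact interval $[T_0,T_1]$ for small $h$ and $d$.

To treat $T\ge T_1$, shift $x$ so that $U=x^4/8-\alpha x^2+\alpha'x+{\rm const}$, with $\alpha\ge1/4$. Rescaling $x$ by $\beta^{-1/4}$ gives
$$\int e^{-\beta(x^4/8-\alpha x^2+\alpha'x)}dx\propto\beta^{-1/4}\big[1+c\alpha\sqrt\beta+\mathcal O(\beta)\big],\qquad c>0.$$
Thus $DC=-c\alpha\sqrt\beta/8+O(\beta)<0$ for large $T_1$, uniformly in $h$ and $d$. Theorem 2 supplies the count below $T_0$. ∎

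### D. The Gaussian barrier (model B) and the FUK model

Model B has $U_0=x^2/2+ae^{-bx^2}+{\rm const}$, with $\tau=\ln(2ab)>0$. Its wells have $\omega^2=2\tau$, and Eq. (1) gives
$$\kappa=\frac{b\,(2\tau^2-6\tau+9)}{12\tau^2}>0.$$
Theorem 2 therefore applies to every such model with the tilt $W=x$, after replacing $h$ by $h\omega$.

The FUK potential $x^2/2-\lambda x^3+\gamma x^4$ of Ref. [1] reduces to model A by an affine change of $x$ and of the energy. Theorem 3 covers it when the wells are deep and the tilt is small.

## IV. Discussion

### A. A comparison with the results of Ref. [1]

The statement that asymmetry removes the anomaly is correct only for $\rho_-\le\rho\le\rho_+$. Beyond $\rho_+$ the peak returns, on top of the vibrational plateau.

The returning peak is not a small effect. As $h,\rho\to0$, Sec. III B 2 gives the familiar peak of height $v_*^2-1\simeq0.439$ at $T\simeq0.417(\epsilon_1-\epsilon_0)$. As $\rho\to\infty$ and $d\to0$, Eq. (8) gives a peak of height $v_*^2\simeq1.439$ at $T\simeq0.417\Delta$.

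The data of Ref. [1] are consistent with this picture. For model A the peak is reported to have almost vanished at $\rho=0.286$, close to $\rho_c$. The largest tabulated biases are $0.572$ for model A ($h\simeq0.082$) and $0.617$ for the FUK model ($h=0.016$). The explicit terms of Eq. (6) give $\rho_+\simeq0.71$ and $0.65$, respectively. Both calculations thus stop short of the predicted return. This is only a consistency check, since we have not evaluated $h_0$.

### B. Triple-well systems

Theorem 1 also covers the sextic potential with three equally deep wells discussed in Ref. [1]. After rescaling it is $U=x^2(x^2-1)^2/2$, with frequencies $2,1,2$. Lemma 3 gives
$$\epsilon_1-\epsilon_0=h/2+O(h^2),\qquad\epsilon_2-\epsilon_1=O(h^2).$$
For deep wells the ground state is therefore isolated, and the equally spaced triplet suggested in Ref. [1] does not occur. The underlying mismatch between central and outer levels is also noted in Ref. [13].

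## V. Concluding remark

Two eigenvalues and one classical integral determine the specific heat of a deep DW at all temperatures, with an error of order $h$ and no fitted tail. The Schottky anomaly is re-entrant in the bias. Its thresholds have the universal limits $\rho_c$ and $1/\sqrt3$, and anharmonicity shifts the upper one by a term of order $h^{2/5}$.

The results are asymptotic, and the constants $h_0$ and $d_0$ are not explicit. We have not counted the peaks for $\kappa\le0$, for shallow wells, or for a bias comparable to the barrier height.

## Appendix: Two technical estimates

### 1. Proof of Lemma 3

We follow the localization method of Ref. [7], keeping track of the level index. For a partition of unity $\sum_i\chi_i^2=1$,
$$H=\sum_i\chi_iH\chi_i-\frac{h^2}2\sum_i(\chi_i')^2 .$$
Choose fixed functions, one supported in each $I_j$ and one supported where $U\ge c'>0$. Let $\lambda_k$ be the ordered eigenvalues of the Dirichlet problems on all the $I_j$. The min–max principle gives $\lambda_k-Kh^2\le\epsilon_k\le\lambda_k$ whenever $\lambda_k<c'$. Ordering does not increase the maximal difference between two lists. It therefore suffices to prove the estimate for the $n$th Dirichlet level of one well, with $n\le N$.

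With $\xi=(x-x_j)/\sqrt h$,
$$(H-U_j)/h=H_0+\sqrt h\,\alpha\xi^3+h\,\xi^4f .$$
Here $H_0$ is the oscillator of frequency $\omega_j$, and $f$ is bounded. Let $\phi_n$ and $e_n$ be the eigenfunctions and eigenvalues of $H_0$. The function $\xi^3\phi_n$ involves only $\phi_{n\pm1}$ and $\phi_{n\pm3}$. We may thus define
$$\phi=\phi_n-\sqrt h\,\alpha\,(H_0-e_n)^{-1}\xi^3\phi_n .$$

Since $\|\xi^l\phi_n\|\le K_l(n+1)^{l/2}$, the residual of $\phi$ in the scaled equation is $O(h(n+1)^3)$. Cutting $\phi$ off inside $I_j$ adds $O(h(n+1))$, because $1\le K\sqrt h|\xi|$ wherever the cutoff varies. Its norm remains $1+o(1)$. So there is a Dirichlet eigenvalue within $Kh^2(n+1)^3$ of $U_j+he_n$.

To identify its index, localize again at the scale $h^{2/5}$ around $x_j$. The localization error and the cubic term are both $O(h^{6/5})$. In the outer region, $U-U_j\ge ch^{4/5}\gg hN$. By min–max, the $n$th Dirichlet eigenvalue is at least $U_j+he_n-Kh^{6/5}$ for $n\le N+1$. Hence at most $n+1$ eigenvalues lie below $U_j+h(e_n+e_{n+1})/2$. They must be the $n+1$ distinct ones just constructed. ∎

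### 2. Proof of Eq. (11)

Put $\nu=d/h$ and $m(d)=\min(U_0+dW)$. In the range considered, $d\rho/d\nu$ is bounded above and below, and $d^2\rho/d\nu^2$ is bounded. Define
$$\Phi=\ln Z-\beta m,\qquad\Phi_0=-\beta m-\ln[2\sinh(y/2)]+\ln(1+e^{-\rho y})+\kappa T .$$

The function $\Phi$ is the logarithm of the partition function for $U_0+h\nu W$. It is convex in $\nu$, by Hölder's inequality in the Feynman–Kac formula. For $h^{1/4}\le y\le Y$, Eq. (7) gives $\Phi-\Phi_0=O(h)$. Also $\partial_\nu^2\Phi_0=O(1)$. Comparing left and right difference quotients with step $h^{1/2}$, we obtain
$$\Gamma:=\partial_\nu(\Phi-\Phi_0)=O(h^{1/2}).$$

Next,
$$\partial_\nu\Phi=-\frac yZ\sum_kW_ke^{-\beta\epsilon_k},$$
where $W_k$ is the expectation of $W$ in the $k$th eigenstate. It satisfies $|W_k|\le K(1+\epsilon_k)$. All thermal moments of $\beta H$ are bounded, since $Z(\beta/2)/Z(\beta)\le K$ by Eq. (7). Hence $\Gamma=\mathcal O(1)$.

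On a unit interval of $\ln\beta$, the Landau–Kolmogorov inequality in the supremum norm states
$$\|D^k\Gamma\|\le K\big(\|\Gamma\|+\|\Gamma\|^{1-k/30}\|D^{30}\Gamma\|^{k/30}\big).$$
For $k\le3$ this gives $D^k\Gamma=O(h^{9/20})$. Finally, $DC=(D^3-D^2)\Phi$ and $(D^3-D^2)\Phi_0=DF_\rho-2\kappa T$. Equation (11) follows. ∎
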